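\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Obar}{\overline{\mathbb{O}}}

\title{Interpolation by rational curves in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
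\keywords{Rational curves, interpolation, normal bundles, homogeneous spaces}
\subjclass[2020]{Primary 14M15; Secondary 14H60, 14N35}

\begin{document}

\begin{abstract}
Let $X=G/P$ be a complex flag variety and let $d$ be a curve class with positive coefficients. We study the largest number $n_X(d)$ of general points of $X$ which lie on a rational curve of degree $d$. A count of parameters on the quotients $G/Q$ of $X$ gives an explicit upper bound $\nu_X(d)$. We prove that $n_X(d)$ is always equal to $\nu_X(d)$ or to $\nu_X(d)-1$. Both values occur. If $X$ has Picard number one, we prove that the normal bundle of a general rational curve of any degree is $2$-balanced. Over the complex numbers, this extends a theorem of Coskun--Larson--Vogt on Grassmannians to all Lie types. Finally, we determine $n_X(d)$ exactly for all cominuscule varieties and for all adjoint varieties of Picard number one.
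\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected semisimple algebraic group over $\CC$, with Lie algebra $\fg$. Let $X=G/P$ be the flag variety defined by a parabolic subgroup $P$. We choose a maximal torus $T$ and a Borel subgroup $B$ with $T\subseteq B\subseteq P$.

\begin{conv}
A \emph{quotient} of $X$ is a variety $G/Q$ where $Q$ is a parabolic subgroup containing $P$. In particular, $X$ is one of its own quotients.
\end{conv}

\begin{rem}
Subsections~\ref{subsec:roots}--\ref{subsec:curves} only fix notation and recall standard facts. The problem, the earlier work on it and our theorems are described in Subsection~\ref{subsec:summary}.
\end{rem}

\subsection{Roots and stabilizers}
\label{subsec:roots}

We write $R$, $R^+$, $\Delta$ and $W$ for the roots, the positive roots, the simple roots and the Weyl group of $G$. The corresponding objects for the Levi factor of $P$ carry the index $P$. For $x\in X$, let $\fp_x$ be the Lie algebra of the stabilizer of $x$ and let $\fu_x$ be its nilradical. We fix a non-degenerate invariant symmetric form $\kappa$ on $\fg$. It identifies $T_x^*X$ with $\fu_x$.

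\subsection{Degrees}

The group $H_2(X,\mathbb{Z})=\mathbb{Z}\Delta^\vee/\mathbb{Z}\Delta_P^\vee$ has a basis consisting of the classes $d(\beta)$ of the Schubert lines, where $\beta\in\Delta\setminus\Delta_P$. A \emph{degree} is a class with non-negative coefficients in this basis, and degrees are compared coefficient by coefficient. A degree is \emph{positive} if all its coefficients are positive. The image of a degree $d$ in $H_2(G/Q,\mathbb{Z})$ is denoted by $d_Q$. If $X$ has Picard number one, we regard degrees as integers and we take $G$ to be simple.

\subsection{Rational curves}
\label{subsec:curves}

For every degree $d$, the scheme $M_d=M_d(X)$ of morphisms $\PP^1\to X$ of degree $d$ is non-empty, smooth and irreducible of dimension $\dim X+(c_1(X),d)$. Every genus zero stable map of degree $d$ is a limit of such morphisms. For these facts, see \cite{FP,Th,KP}.

For $f\in M_d$, we put $T_f=f^*T_X$ and $\Omega_f=T_f^*$. If $d\neq0$, the \emph{normal bundle} $N_f$ is the cokernel of $df\colon T_{\PP^1}\to T_f$ modulo torsion. Both $T_f$ and $N_f$ are globally generated. Let $M_d^\circ\subseteq M_d$ be the largest open set on which their splitting types are constant. It is dense and stable under $G\times\mathrm{PGL}_2$. A bundle $\bigoplus_i\OO(a_i)$ on $\PP^1$ is \emph{$j$-balanced} if any two of the $a_i$ differ by at most $j$. It is \emph{balanced} if it is $1$-balanced.

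We fix a coordinate $t$ on $\mathbb{A}^1\subseteq\PP^1$ and write sections of $\OO(k)$ as polynomials of degree at most $k$. Let $U_n$ be the variety of $n$-tuples $p=(p_1,\ldots,p_n)$ of distinct points of $\mathbb{A}^1$. We have an evaluation map
$$
\ev\colon M_d\times U_n\to X^n,\qquad(f,p)\mapsto f(p)=(f(p_1),\ldots,f(p_n))\,.
$$

\subsection{Summary of results}
\label{subsec:summary}

Let $n_X(d)$ be the supremum of all $n$ such that $\ev$ is dominant. This is the number of general points of $X$ which can be joined by a rational curve of degree $d$. If $d$ is not positive, then such a curve lies in a fiber of a map to a non-trivial quotient, and $n_X(d)=1$. If $d$ is positive and $X=\PP^1$, then $n_X(d)=\infty$.

\begin{prob}[Interpolation]
\label{prob}
Determine $n_X(d)$ when $\dim X\geq2$ and $d$ is positive.
\end{prob}

For projective spaces, the answer follows from the work of Sacchiero \cite{Sa}, and Larson--Vogt \cite{LV} have solved the analogous problem for Brill--Noether curves of every genus. For Grassmannians, Ran \cite{Ra} treated certain infinite sequences of degrees. Coskun--Larson--Vogt \cite[Theorem~1.1]{CLV} then proved, in every characteristic, that the normal bundle of a general rational curve in a Grassmannian is $2$-balanced, which determines $n_X(d)$ up to one. They also conjectured when this bundle is balanced; see Cao \cite{Ca} for further work on their conjecture. Cela--Lian \cite{CL} solved the interpolation problem for blow-ups of projective spaces along linear subspaces, where the projection to a smaller projective space gives an obstruction.

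On an arbitrary flag variety, the degrees with $n_X(d)\geq2$ are known from the theory of curve neighborhoods, by Buch--Mihalcea \cite{BM} and B\"arligea \cite{Ba}. Three points on a cominuscule variety are treated in \cite{BCMP}. We are not aware of an earlier result which covers all flag varieties and all degrees.

The fibers of $\ev$ contain the three-dimensional families obtained by reparameterization. Moreover, a curve through $n$ general points of $X$ projects to such a curve in every quotient. Hence, if $d$ is positive and $n\leq n_X(d)$, then
\begin{equation}
\label{eq:count}
(n-1)(\dim G/Q-1)\leq(c_1(G/Q),d_Q)-2\qquad\text{for all }P\subseteq Q\subsetneq G\,.
\end{equation}
Let $\nu_X(d)$ be the largest integer $n$ satisfying \eqref{eq:count}. Our main theorem says that all further obstructions together cost at most one point.

\begin{thm}[Theorem~\ref{thm:main}]
\label{thm:intro1}
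For every flag variety $X$ of dimension at least two and every positive degree $d$, we have $\nu_X(d)-1\leq n_X(d)\leq\nu_X(d)$.
\end{thm}

The proof is uniform and does not use the classification of root systems. It also yields the following theorem.

\begin{thm}[Theorem~\ref{thm:balanced}]
Let $X$ be a flag variety of Picard number one and of dimension at least two. For a general rational curve $f$ of any positive degree, both $T_f$ and $N_f$ are $2$-balanced.
\end{thm}

For two classes of varieties, which together involve every simple group, we solve Problem~\ref{prob} completely.

\begin{thm}[Theorem~\ref{thm:exact}]
\label{thm:intro3}
Let $X$ be a cominuscule variety or an adjoint variety of Picard number one, with $\dim X\geq2$. Let $d\geq1$. Then $n_X(d)=\nu_X(d)$, with the following exceptions:
\begin{enumerate}
\item explicitly given degrees on Grassmannians, Lagrangian Grassmannians and spinor varieties;
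\item $d=3$ on the Cayley plane, and $d\in\{2,16\}$ on the Freudenthal variety;
\item $d=2\ell-1$ on $\mathrm{OG}(2,2\ell+1)$ for $\ell\geq3$, and $d=9$ on the adjoint variety of type $\mathsf{F}_4$.
\end{enumerate}
\end{thm}

\begin{rem}
If $X$ has Picard number one, we also prove that $n_X(d)=\nu_X(d)$ as soon as $\nu_X(d)>\dim G$ (Corollary~\ref{cor:large}). Outside of this range and of Theorem~\ref{thm:intro3}, we do not decide which of the two values in Theorem~\ref{thm:intro1} is attained.
\end{rem}

\section{Interpolation loci}
\label{sec:loci}

In this section we introduce the subvarieties of $X^n$ swept out by curves of a given degree and describe their conormal spaces. For $n=2$, their fibers over $X$ are the curve neighborhoods of points studied in \cite{BM}. For $n=3$, they appear in \cite{BCMP}. The arguments in this section are standard.

\begin{defn}
Let $d$ be a degree and let $p\in U_n$. We denote by $Z_d(p)\subseteq X^n$ the closure of the image of $\ev_p=\ev(-,p)\colon M_d\to X^n$. We denote by $Z_{d,n}$ the closure of the image of $\ev$. Both are irreducible. The corresponding loci for a quotient $Y=G/Q$ and the degree $d_Q$ are denoted by $Z^Y_d(p)$ and $Z^Y_{d,n}$.
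\end{defn}

\begin{notation}
Let $d$ be a positive degree, let $f\in M_d$ and let $k\geq0$. We put $A_k(f)=H^0(\Omega_f(k))$. Thus, an element of $A_k(f)$ is a $\fg$-valued polynomial $\phi$ of degree at most $k$ such that $\phi(t)\in\fu_{f(t)}$ for all $t$. Contraction with $df$ defines a map
$$
\delta_k\colon A_k(f)\to H^0(\OO(k-2)),\qquad\phi\mapsto\langle\phi,f'\rangle\,,
$$
whose kernel is $K_k(f)=H^0(N_f^*(k))$. Over $M_d^\circ$, these spaces form vector bundles $\mathcal{K}_k\subseteq\mathcal{A}_k$. We write $h(k)$ for the rank of $\mathcal{A}_k$, and we put
$$
\chi(k)=\chi(\Omega_f(k))=(k+1)\dim X-(c_1(X),d)\,.
$$
If $\dim X\geq2$, we write $k_0$ for the smallest $k\geq0$ such that $\mathcal{K}_k\neq0$. It is the smallest degree of a summand of $N_f$ for $f\in M_d^\circ$.

For $n=k+2$ and $p\in U_n$, let $\res_p(\phi)\in T^*_{f(p)}X^n$ be the tuple of residues of the form $\phi(t)\,dt/\prod_i(t-p_i)$. Explicitly,
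$$
\res_p(\phi)_i=\frac{\phi(p_i)}{\prod_{j\neq i}(p_i-p_j)}\,.
$$
\end{notation}

\begin{prop}
\label{prop:conormal}
Let $d$ be a positive degree, $f\in M_d^\circ$, $k\geq0$, $n=k+2$ and $p\in U_n$.
\begin{enumerate}
\item\label{item:ann} The map $\res_p$ identifies $A_k(f)$ with the annihilator of the image of the differential of $\ev_p$ at $f$. It identifies $K_k(f)$ with the annihilator of the image of the differential of $\ev$ at $(f,p)$.
\item\label{item:codim} The codimensions of $Z_d(p)$ and $Z_{d,n}$ are $h(k)$ and $\dim K_k(f)$. Whenever $f(p)$ is a smooth point of one of these varieties, the conormal space there is $\res_pA_k(f)$, respectively $\res_pK_k(f)$.
\item\label{item:n} If $\dim X\geq2$, then $n_X(d)=k_0+1$.
\end{enumerate}
\end{prop}

\begin{proof}
Ad Item~(\ref{item:ann}). We have $T_fM_d=H^0(T_f)$ and $H^0(\Omega_f\otimes\omega_{\PP^1})=0$. The residue sequence and Serre duality therefore give an exact sequence
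$$
0\to A_k(f)\xrightarrow{\res_p}\bigoplus_iT^*_{f(p_i)}X\to H^0(T_f)^*\,.
$$
This is the first claim. The covector $\res_p(\phi)$ also annihilates the motions of the points $p_i$ if and only if $\delta_k(\phi)$ vanishes at all $p_i$. As $\delta_k(\phi)$ has degree at most $n-4$, this means $\delta_k(\phi)=0$.

Ad Item~(\ref{item:codim}). By Item~(\ref{item:ann}), both evaluation maps have constant rank over $M_d^\circ$. By generic smoothness, these ranks are the dimensions of the images.

Item~(\ref{item:n}) follows from Item~(\ref{item:codim}).
\end{proof}

\begin{lem}
\label{lem:glue}
Let $e$ and $e'$ be degrees, let $p\in U_n$ and let $x\in Z_e(p)$. Suppose that $x_i$ is joined to $y\in X$ by a chain of rational curves of total degree at most $e'$. Then the tuple obtained from $x$ by replacing $x_i$ with $y$ lies in $Z_{e+e'}(p)$. In particular, $Z_e(p)\subseteq Z_{e+e'}(p)$.
\end{lem}

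\begin{proof}
It suffices to treat one morphism $g\colon\PP^1\to X$ of degree $e'$ whose image contains $x_i$ and $y$. Indeed, the case $y=x_i$ gives the last assertion, and the general case follows by induction. We may assume that $g(\infty)=x_i$. Since $Z_{e+e'}(p)$ is closed, we may assume that $y=g(0)$. The tuple $x$ is a limit of tuples $f_j(p)$ with $f_j\in M_e$, and there are elements $\gamma_j\to1$ in $G$ with $\gamma_jx_i=f_j(p_i)$. Replacing $g$ by $\gamma_jg$, we may also assume that $x=f(p)$ for some $f\in M_e$.

Blow up $\PP^1\times\mathbb{A}^1$ at $(p_i,0)$. The fiber over $0$ is $\PP^1\cup E$. Parameterize $E$ so that the node is $\infty$ and the strict transform of $\{p_i\}\times\mathbb{A}^1$ meets $E$ at $0$. Then $f$ and $g$ define a morphism $\PP^1\cup E\to X$. The pullback of $T_X$ is globally generated, so its $H^1$ vanishes and the morphism extends to the nearby fibers. On these fibers we obtain elements of $M_{e+e'}$ whose values at $p$ converge to the required tuple.
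\end{proof}

\section{Descent to a quotient}
\label{sec:descent}

In this section we show that a summand of large degree in $T_f$ forces the interpolation loci to come from a smaller flag variety. The first step uses Mori's bend-and-break \cite{Mo}. It ends with the observation that a locus which does not grow with the degree is stable under a larger parabolic subgroup. For curve neighborhoods of a point, this observation can be found in \cite[Section~3]{Ba}. Throughout the section, $d$ is a positive degree, $k\geq0$ and $n=k+2$.

\begin{lem}
\label{lem:break}
Suppose that $T_f$ has a summand of degree at least $k+3$ for $f\in M_d^\circ$. Then there exist $p\in U_n$ and a parabolic subgroup $Q\supsetneq P$ such that $Z_d(p)$ is a union of fibers of $X^n\to(G/Q)^n$.
\end{lem}

\begin{proof}
Fix distinct points $p_0,\ldots,p_n\in\mathbb{A}^1$. Let $p^{(j)}\in U_n$ be the tuple obtained by omitting $p_j$. Evaluation at all $n+1$ points has constant rank on $M_d^\circ$, and the kernel of its differential is $H^0(T_f(-n-1))\neq0$. Hence every $f\in M_d^\circ$ lies on a curve in $M_d$ along which the values $x_i=f(p_i)$, $0\leq i\leq n$, are constant. Let $C$ be a smooth projective model of this curve. We get a rational map $F\colon\PP^1\times C\dashrightarrow X$ which contracts each $\{p_i\}\times C$. By the rigidity lemma, $F$ is not a morphism.

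Let $(q,c)$ be a point of indeterminacy, and resolve $F$ by blowing up points. The fiber over $c$ consists of the original $\PP^1$ and of trees attached at certain points $u\in\PP^1$. Let $f_0$ be the induced map on the original $\PP^1$, and let $d_0$ be its degree. Let $e_u$ be the degree of the tree at $u$, counted with its multiplicities in the fiber; we put $e_u=0$ if there is no tree. Then $d=d_0+\sum_ue_u$ and $e_q\neq0$. For each $i$, the point $x_i$ is joined to $f_0(p_i)$ by a chain of rational curves of degree at most $e_{p_i}$.

Choose $j$ such that $q$ is not an entry of $p^{(j)}$, and choose $\beta\in\Delta\setminus\Delta_P$ such that $d(\beta)\leq e_q$. Lemma~\ref{lem:glue} gives
$$
f(p^{(j)})\in Z_{d-e_q}(p^{(j)})\subseteq Z_{d-d(\beta)}(p^{(j)})\,.
$$
There are finitely many pairs $(j,\beta)$ and $M_d^\circ$ is irreducible. So one pair works for all $f$. With $p=p^{(j)}$, we obtain
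$$
Z_d(p)=Z_{d-d(\beta)}(p)\,.
$$
By Lemma~\ref{lem:glue} again, a point of $Z_d(p)$ stays in $Z_d(p)$ when one of its entries is moved along a line of degree $d(\beta)$. Define $Q$ by $\Delta_Q=\Delta_P\cup\{\beta\}$. As $Q$ is generated by $P$ and the reflection $s_\beta$, any two points in a fiber of $X\to G/Q$ are joined by a chain of such lines. The lemma follows.
\end{proof}

A general curve in $X$ need not project to a general curve in a quotient. The next lemma shows that this causes no loss in our situation.

\begin{notation}
If $V$ is a variety with a $\CC^*$-action, then $V(k)\to\PP^1$ denotes the bundle with fiber $V$ associated to $\OO(k)$. Thus, a pair $(f,\phi)$ with $\phi\in A_k(f)$ is a section of $T^*X(k)\to\PP^1$.
\end{notation}

\begin{lem}
\label{lem:descent}
Let $\pi\colon X\to Y=G/Q$ be the map to a quotient. Suppose that $Z_d(p)$ is a union of fibers of $\pi^n$ for one $p\in U_n$. Then
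\begin{equation}
\label{eq:descent}
Z_d(p')=(\pi^n)^{-1}Z_d^Y(p')\ \text{ for all }p'\in U_n,\qquad Z_{d,n}=(\pi^n)^{-1}Z^Y_{d,n}\,.
\end{equation}
\end{lem}

\begin{proof}
If $h(k)=0$, then $Z_d(p')=X^n$ for all $p'$ and the claim is clear. Assume that $h(k)>0$. Then $Y$ is not a point. It suffices to prove that
\begin{equation}
\label{eq:goal}
\dim A_k(g)\geq h(k)\qquad\text{for general }g\in M_{d_Q}(Y)\,.
\end{equation}
Indeed, by Proposition~\ref{prop:conormal}(\ref{item:codim}), the inclusion $Z_d(p')\subseteq(\pi^n)^{-1}Z_d^Y(p')$ of irreducible varieties is then an equality. The second equality in \eqref{eq:descent} follows by taking the closure of the union over all $p'$.

Let $\Lambda\subseteq T^*Y$ be the closure of the projection to the first factor of the conormal variety of $\pi^n(Z_d(p))\subseteq Y^n$. It is irreducible and stable under $G\times\CC^*$. By hypothesis, the same construction applied to $Z_d(p)$ gives $\Lambda_X=X\times_Y\Lambda\subseteq T^*X$. By Proposition~\ref{prop:conormal}(\ref{item:codim}), $\Lambda_X$ is the closure of the set of all values $\phi(p_1)$ with $(f,\phi)\in\mathcal{A}_k$. Because of the action of $\mathrm{PGL}_2$, the same holds with $p_1$ replaced by any point of $\PP^1$. Consequently, the points of $\mathcal{A}_k$ are sections of $\Lambda_X(k)\to\PP^1$, and they sweep out a dense subset.

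Choose a projective $(G\times\CC^*)$-equivariant resolution $\widetilde\Lambda\to\Lambda$; see \cite[Chapter~3]{Ko2}. Since $Y$ is homogeneous, $\widetilde\Lambda\to Y$ is smooth. Put $S=\widetilde\Lambda(k)$ and $S_X=X\times_YS$. Then $S\to Y\times\PP^1$ is smooth, and $S_X$ is a resolution of $\Lambda_X(k)$. The rational map $\mathcal{A}_k\times\PP^1\dashrightarrow S_X$ is defined in codimension one. Hence it is a morphism on $\mathcal{A}'\times\PP^1$ for some dense open $\mathcal{A}'\subseteq\mathcal{A}_k$.

Let $(f,\phi)\in\mathcal{A}'$ be general. Let $s$ be the corresponding section of $S_X$, and let $\bar s$ be its image in $S$. There is an exact sequence
$$
0\to\mathcal{R}\to s^*T_{S_X/\PP^1}\to T_f\to0,\qquad\mathcal{R}=\bar s^*T_{S/Y\times\PP^1}\,.
$$
Since $\mathcal{A}'\times\PP^1\to S_X$ is dominant, generic smoothness shows that the middle term is generically generated by global sections. So its $H^1$ vanishes. Since $\mathcal{A}'\to M_d$ is smooth, its global sections surject onto $H^0(T_f)$. We conclude that $H^1(\mathcal{R})=0$.

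Therefore the morphism from the space of sections of $S\to\PP^1$ to $M_{d_Q}(Y)$ is smooth at $\bar s$; cf.\ \cite[II.1]{Ko1}. Its relative dimension there is at least $h(k)$, because $\phi$ may be varied in an open subset of $A_k(f)$. Thus, a general $g\in M_{d_Q}(Y)$ admits a family of lifts of dimension at least $h(k)$ in any given Zariski neighborhood of $\bar s$. We take the neighborhood formed by the sections which meet the locus where $S\to\Lambda(k)$ is an isomorphism. Such lifts are determined by their images in $\Lambda(k)\subseteq T^*Y(k)$, and these images are elements of $A_k(g)$. This proves \eqref{eq:goal}.
\end{proof}

\begin{thm}
\label{thm:descent}
Suppose that $T_f$ has a summand of degree at least $k+3$ for $f\in M_d^\circ$. Then \eqref{eq:descent} holds for some quotient $Y=G/Q$ with $Q\neq P$.
\end{thm}

\begin{proof}
Combine Lemma~\ref{lem:break} and Lemma~\ref{lem:descent}.
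\end{proof}

\section{Variation of twisted one-forms}
\label{sec:variation}

In this section we produce elements of $A_{k+1}(f)$ by differentiating elements of $A_k(f)$ with respect to $f$. The construction is of the kind used in the proof of the Grauert--M\"ulich theorem (cf.\ \cite[Chapter~II]{OSS}). It allows us to pass from $T_f$ to $N_f$. Let $d$ be a positive degree, let $\dim X\geq2$ and let $f\in M_d^\circ$.

Let $\phi\in A_k(f)$. Let $E$ be the pullback of the relative tangent bundle of $T^*X(k)\to\PP^1$ along the section $(f,\phi)$. It fits into an exact sequence
$$
0\to\Omega_f(k)\to E\to T_f\to0\,.
$$
Choose a local section $g\mapsto\phi_g$ of $\mathcal{A}_k$ with $\phi_f=\phi$. Its derivative in the direction $\sigma\in H^0(T_f)$ is an element $\partial_\sigma\phi\in H^0(E)$ which lifts $\sigma$ and depends linearly on $\sigma$. An element $\tau\in H^0(T_f(-1))$ gives two sections $\tau$ and $t\tau$ of $T_f$, by multiplication with $1,t\in H^0(\OO(1))$. The section
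\begin{equation}
\label{eq:eta}
\eta_\tau=t\,\partial_\tau\phi-\partial_{t\tau}\phi
\end{equation}
of $E(1)$ maps to zero in $T_f(1)$. Hence $\eta_\tau\in A_{k+1}(f)$.

\begin{thm}
\label{thm:next}
The map $\delta_{k_0+1}$ is surjective, and $h(k_0+1)\geq k_0+2$.
\end{thm}

\begin{proof}
Put $k=k_0$. Take $0\neq\phi\in K_k(f)$, and choose the local section $g\mapsto\phi_g$ inside $\mathcal{K}_k$. Use local analytic coordinates on $X$, and write $\phi_a$, $f^a$, $\sigma^a$ for the components of $\phi$, $f$, $\sigma$. Let $\dot\phi_a^\sigma$ be the derivative of $\phi_a$ in the direction $\sigma$. Differentiating the identity $\langle\phi_g,g'\rangle=0$ gives
$$
\sum_a\dot\phi_a^\sigma\,(f^a)'=-\sum_a\phi_a\,(\sigma^a)'\,.
$$
The components of $\eta_\tau$ are $t\dot\phi_a^\tau-\dot\phi_a^{t\tau}$. Therefore
$$
\delta_{k+1}(\eta_\tau)=-t\sum_a\phi_a(\tau^a)'+\sum_a\phi_a(t\tau^a)'=\langle\phi,\tau\rangle\,.
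$$
So the image of $\delta_{k+1}$ contains the image of the composition
$$
H^0(T_f(-1))\to H^0(N_f(-1))\xrightarrow{\phi}H^0(\OO(k-1))\,.
$$
The first arrow is surjective, because the kernel of $T_f\to N_f$ is a line bundle of degree at least two. All summands of $N_f$ have degree at least $k$, so the non-zero map $\phi\colon N_f\to\OO(k)$ is a split surjection. Hence the second arrow is surjective as well.

Thus $\delta_{k+1}$ is surjective and has rank $k$. Its kernel contains $\phi$ and $t\phi$, which gives $h(k+1)\geq k+2$.
\end{proof}

The next lemma is needed only for adjoint varieties.

\begin{lem}
\label{lem:bracket}
Let $\phi\in A_k(f)$, $t_0\in\mathbb{A}^1$ and $a\in\fp_{f(t_0)}$. Then $[a,\phi(t_0)]$ is the value at $t_0$ of an element of $A_{k+1}(f)$.
\end{lem}

\begin{proof}
The infinitesimal action of $a$ on $f$ is a section $\sigma\in H^0(T_f)$ which vanishes at $t_0$. Write $\sigma=(t-t_0)\tau$. By \eqref{eq:eta}, we have $\eta_\tau=(t-t_0)\partial_\tau\phi-\partial_\sigma\phi$. The infinitesimal action of $a$ on $(f,\phi)$ is a tangent vector to $\mathcal{A}_k$ which lifts $\sigma$. It is therefore of the form $\partial_\sigma\phi+\psi$ with $\psi\in A_k(f)\subseteq A_{k+1}(f)$. Evaluation at $t_0$ gives $[a,\phi(t_0)]=(\psi-\eta_\tau)(t_0)$.
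\end{proof}

\section{Degrees of maximal rank}
\label{sec:rank}

In this section we study the map $\delta_{k_0}$, about which Theorem~\ref{thm:next} says nothing. We regard conormal vectors as nilpotent Higgs fields, a point of view familiar from Laumon's work on the global nilpotent cone \cite{La}. This section and the next one serve only to compute exact values. The reader interested in Theorem~\ref{thm:intro1} may proceed to Section~\ref{sec:main}. We continue to assume that $\dim X\geq2$.

\begin{defn}
A positive degree $d$ has \emph{maximal rank} if $\delta_{k_0}$ is surjective for $f\in M_d^\circ$. This is automatic if $k_0\leq1$.
\end{defn}

\begin{thm}
\label{thm:secant}
Suppose that the positive degree $d$ does not have maximal rank. Let $(f,\phi)\in\mathcal{K}_{k_0}$ and $t\in\mathbb{A}^1$ be general. Then
$$
\phi(u)\in[\fg,\phi(t)]\qquad\text{for all }u\in\mathbb{A}^1\,.
$$
\end{thm}

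\begin{proof}
Put $k=k_0\geq2$ and $n=k+2$. The closure of the set of all values $\phi(t)$, for $(f,\phi)\in\mathcal{K}_k$ and $t\in\mathbb{A}^1$, is an irreducible $G$-stable cone of nilpotent elements. It is therefore the closure $\Obar$ of one nilpotent orbit $\mathbb{O}$.

\emph{First step: the poles can be moved.} Let $(f,\phi)\in\mathcal{K}_k$ and $p\in U_n$ be such that $x=f(p)$ is a smooth point of $Z_{d,n}$. Put $(e_1,\ldots,e_n)=\res_p(\phi)$. By the residue theorem, $\sum_ie_i=0$ in $\fg$. For a tuple $q$ of distinct points of $\PP^1$, let $\omega_q$ be the unique $\fg$-valued one-form on $\PP^1$ which has at most simple poles at the $q_i$, with residues $e_i$, and no other poles. Call $q$ \emph{good} if $\omega_q$ takes its values in $\Obar$. This is a closed condition, and it is invariant under $\mathrm{PGL}_2$.

Let $F$ be the fiber of $\ev\colon M_d^\circ\times U_n\to X^n$ over $x$. For $(g,q)\in F$, the conormal space of $Z_{d,n}$ at $x$ equals $\res_qK_k(g)$, by Proposition~\ref{prop:conormal}(\ref{item:codim}). Thus $(e_i)=\res_q(\psi)$ for some $\psi\in K_k(g)$, and $q$ is good. On $M_d^\circ\times U_n$, the map $\ev$ has constant rank $n\dim X-\dim K_k(f)$, and the map $(\ev,\mathrm{pr}_2)$ has constant rank $n\dim X-h(k)+n$. Hence $F\to U_n$ has rank
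$$
n-\mathrm{rk}\,\delta_k\geq n-(k-2)=4\,.
$$
So the good tuples define a closed subset of positive dimension in the moduli space $M_{0,n}$.

\emph{Second step: some poles collide.} Since $M_{0,n}$ is affine, this subset is not compact. Hence there is a sequence of good tuples, with the first three entries fixed, which converges to a tuple $q^*\in(\PP^1)^n$ with a repeated entry. Let $I$ be the set of all indices at which $q^*$ takes one such repeated value. As $q^*$ has at least three distinct entries, we have $2\leq|I|\leq n-2$. The limit of the forms $\omega_q$ takes its values in $\Obar$, and so do its residues. This gives
\begin{equation}
\label{eq:cluster}
\sum_{i\in I}e_i=\sum_{i\in I}\frac{\phi(p_i)}{\prod_{j\neq i}(p_i-p_j)}\in\Obar\,.
\end{equation}
Since $\sum_ie_i=0$, we may replace $I$ by its complement, and so assume that $2\leq|I|\leq n/2$. Condition \eqref{eq:cluster} is closed and $\mathcal{K}_k\times U_n$ is irreducible. Therefore one such set $I$ satisfies \eqref{eq:cluster} for all $(f,\phi,p)$.

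\emph{Third step: the secant lines lie in $\Obar$.} Fix $(f,\phi)$ and the points $p_i$ with $i\in I$, and vary the other points. Then $\prod_{j\notin I}(t-p_j)$ is a general monic polynomial of degree $n-|I|\geq|I|$. Its values at the $p_i$, $i\in I$, run through a dense subset of $\CC^I$. By \eqref{eq:cluster}, every linear combination of the $\phi(p_i)$, $i\in I$, lies in $\Obar$. In particular, $\phi(t)+c\,\phi(u)\in\Obar$ for all $t$, $u$ and $c$. For general $(f,\phi,t)$ we have $\phi(t)\in\mathbb{O}$, and it follows that $\phi(u)\in T_{\phi(t)}\mathbb{O}=[\fg,\phi(t)]$.
\end{proof}

\begin{cor}
\label{cor:rank}
Let $G$ be simple. If $d$ is positive and $n_X(d)\geq\dim G$, then $d$ has maximal rank.
\end{cor}

\begin{proof}
Suppose not, and let $(f,\phi)$ be as in Theorem~\ref{thm:secant}. Let $\mathfrak{z}_x\neq0$ be the center of $\fu_x$. Then $\kappa([\fg,\phi(t)],\mathfrak{z}_{f(t)})=0$. So every value of $\phi$ is orthogonal to $\mathfrak{z}_{f(t)}$ for general $t$. Since $\fg$ is simple, it is spanned by the spaces $\mathfrak{z}_x$ attached to $\dim G$ general points $x$. The curve $f$ passes through that many general points. Hence $\phi=0$, a contradiction.
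\end{proof}

\section{Cominuscule and adjoint varieties}
\label{sec:special}

In this section we compute $T_f$ and establish maximal rank on the varieties of Theorem~\ref{thm:intro3}. Here $X$ has Picard number one. We write $\beta$ for the simple root outside of $\Delta_P$ and $\omega$ for the corresponding fundamental weight. Splitting types are recorded in the form
\begin{equation}
\label{eq:type}
T_f\cong\OO(s)^{m_0}\oplus\OO(s+1)^{m_1}\oplus\OO(s+2)^{m_2},\qquad s,m_0,m_1,m_2\geq0\,.
\end{equation}

\begin{fact}[Peterson, Woodward \cite{Wo}]
\label{fact:lift}
Let $\lambda\in\mathbb{Z}\Delta^\vee$ be a lift of the degree $d$ such that $|(\alpha,\lambda)|\leq1$ for all $\alpha\in R_P$. Let $D\subseteq T_X$ be a homogeneous subbundle on whose fiber the unipotent radical of $P$ acts trivially. Then, for general $f\in M_d$, we have $f^*D\cong\bigoplus_\alpha\OO((\alpha,\lambda))$, where $-\alpha$ runs through the weights of this fiber.
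\end{fact}

\begin{proof}
After conjugation by $W_P$, we may assume that $(\alpha,\lambda)\in\{0,-1\}$ for all $\alpha\in R_P^+$. By \cite[Lemma~1 and Theorem~3]{Wo}, a general $f$ then lifts to a morphism $\PP^1\to G/B$ of degree $\lambda$. This reduces the Levi bundle of $f$ to a Borel subgroup. The line bundles attached to the roots in its unipotent radical have degrees $-(\alpha,\lambda)\geq0$. So the bundle reduces further to $T$.
\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lllll}
$X$ & Degree & $s$ & $m_0$ & $m_2$\\ \hline\hline
$\mathrm{Gr}(a,a+b)$ & $d=aq+r=bq'+r'$ & $q+q'$ & $(a-r)(b-r')$ & $rr'$\\
$\mathrm{LG}(\ell,2\ell)$ & $d=\ell q+r$ & $2q$ & $\binom{\ell-r+1}{2}$ & $\binom{r+1}{2}$\\
$\mathrm{OG}(\ell,2\ell)$ & $2d=\ell q+r$ & $2q$ & $\binom{\ell-r}{2}$ & $\binom{r}{2}$\\
Quadric & $d=2q+1$ & $2q$ & $1$ & $1$\\
Cayley plane & $d=4q+1$ & $3q$ & $5$ & $1$\\
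 & $d=4q+3$ & $3q+1$ & $1$ & $5$\\
Freudenthal variety & $d=3q+1$ & $2q$ & $10$ & $1$\\
 & $d=3q+2$ & $2q$ & $1$ & $10$\\
Adjoint, dimension $2m+1$ & $d=2q+1$, $q\leq m$ & $q$ & $m+1-q$ & $1$\\
\end{tabular}
\medskip
\caption{The splitting type \eqref{eq:type} for general $f$. The numbers $r$ and $r'$ are the remainders of the indicated divisions. In the degrees which are not listed, $T_f$ is balanced.}
\label{table}
\end{table}

\subsection{Cominuscule varieties}

We call $X$ cominuscule if $\fu_x$ is abelian. The cominuscule varieties are the Grassmannians $\mathrm{Gr}(a,a+b)$, where we always take $a\leq b$, the Lagrangian Grassmannians $\mathrm{LG}(\ell,2\ell)$ with $\ell\geq3$, the spinor varieties $\mathrm{OG}(\ell,2\ell)$ with $\ell\geq5$, the quadrics of dimension at least three, the Cayley plane $\mathsf{E}_6/P_1$ and the Freudenthal variety $\mathsf{E}_7/P_7$.

Fact~\ref{fact:lift} applies to $D=T_X$ and gives the corresponding rows of Table~\ref{table}. In the first three rows, it says that the tautological bundles $\mathcal{S}$ and $\mathcal{Q}$ pull back to balanced bundles, and $T_X$ is $\mathcal{S}^*\otimes\mathcal{Q}$, $\mathrm{Sym}^2\mathcal{S}^*$ or $\Lambda^2\mathcal{S}^*$. For Grassmannians, see also \cite{Ma}.

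For quadrics, the Cayley plane and the Freudenthal variety, the cocharacters $2\omega^\vee$, $3\omega^\vee$, $2\omega^\vee$ lift the degrees $2$, $4$, $3$ respectively. Adding one of them to $\lambda$ twists $T_f$ by $\OO(2)$, $\OO(3)$, $\OO(2)$ respectively. Up to such twists, $\lambda=0$ gives a trivial bundle, $\lambda=\beta^\vee$ gives the restriction of $T_X$ to a line, and $\lambda=-\beta^\vee$ gives its dual. The restriction to a line is $\OO(2)\oplus\OO(1)^{\dim X-1-j}\oplus\OO^j$ with $j=1,5,10$ respectively. The only remaining residue class is that of conics in the Cayley plane, where $T_f\cong\OO(1)^8\oplus\OO(2)^8$.

\begin{prop}
\label{prop:cominuscule}
Let $X$ be cominuscule and let $d\geq1$. If $X=\mathrm{Gr}(a,a+b)$, assume that $d\geq b$. Then $d$ has maximal rank.
\end{prop}

\begin{proof}
Suppose not. Put $k=k_0\geq2$, and let $(f,\phi)$ be as in Theorem~\ref{thm:secant}. Since $X$ is cominuscule, we have $[\fg,\fu_x]\subseteq\fp_x$. Thus $\phi(u)\in\fp_{f(t)}$ for all $u$ and $t$. As $f$ passes through $k+1$ general points, we get
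\begin{equation}
\label{eq:stab}
\fu_{x_0}\cap\fp_{x_1}\cap\cdots\cap\fp_{x_k}\neq0
\end{equation}
for general $x_0,\ldots,x_k\in X$. By semicontinuity, \eqref{eq:stab} holds for all $x_0,\ldots,x_k$.

Let first $X=\mathrm{Gr}(a,a+b)$. In the notation of Table~\ref{table}, we have $k\geq q+q'\geq q+1$, and so $ka>d\geq b$. Hence general $a$-planes $x_0,\ldots,x_k$ span $\CC^{a+b}$. An endomorphism in the space \eqref{eq:stab} kills $x_0$, and it maps each other $x_i$ into $x_0\cap x_i=0$. So it is zero, a contradiction.

In the other cases, we use the $T$-fixed points $x_\mu$ with $\mu\in W\omega$. The roots of $\fp_{x_\mu}$ are those with $(\alpha,\mu)\geq0$, and the roots of $\fu_{x_\mu}$ are those with $(\alpha,\mu)>0$. Thus \eqref{eq:stab} fails if some non-empty set of at most $k+1$ weights in $W\omega$ has sum zero. For quadrics, Lagrangian Grassmannians, spinor varieties with $\ell$ even and the Freudenthal variety, we have $-\omega\in W\omega$. For the Cayley plane, we take the three weights in a monomial of the invariant cubic form. For spinor varieties with $\ell$ odd, we take the four weights with the signs
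$$
(+,+,+,\epsilon),\quad(+,-,-,\epsilon),\quad(-,+,-,-\epsilon),\quad(-,-,+,-\epsilon)\,,
$$
where $\epsilon$ consists of $\ell-3$ plus signs.

It remains to treat $\mathrm{OG}(\ell,2\ell)$ with $\ell\geq5$ odd and $k=2$. Then $h(1)=0<h(2)$. By Table~\ref{table}, we have $f^*\mathcal{S}^*\cong\OO(1)^{\ell-r}\oplus\OO(2)^r$ with $r\leq\ell-2$. Choose an orthogonal decomposition $\CC^{2\ell}=\CC^4\oplus\CC^{2\ell-4}$. Let $g$ be the direct sum of an isomorphism $\PP^1\to\mathrm{OG}(2,4)$ and a general curve of degree $d-1$ in $\mathrm{OG}(\ell-2,2\ell-4)$. The dual tautological bundles of the two summands are $\OO(1)^2$ and $\OO(1)^{\ell-2-r}\oplus\OO(2)^r$. So $T_g$ has the general splitting type. Moreover, $dg$ projects isomorphically onto the direct summand $\Lambda^2(\OO(1)^2)=\OO(2)$ of $T_g$. Hence $\delta_2\neq0$ at $g$, and therefore at a general point of $M_d$. The target of $\delta_2$ is one-dimensional, so this is a contradiction.
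\end{proof}

\subsection{Adjoint varieties}

Let $X\subseteq\PP(\fg)$ be the closed orbit. In types $\mathsf{A}$ and $\mathsf{C}$, it has Picard number two or is a projective space. So we assume that $G$ is of type $\mathsf{B}_\ell$ with $\ell\geq3$, of type $\mathsf{D}_\ell$ with $\ell\geq4$, or exceptional. Then $\OO_X(1)$ generates the Picard group, $\dim X=2m+1$ and $c_1(X)=m+1$. Here $m=N-4$ for $X=\mathrm{OG}(2,N)$, and $m=2,7,10,16,28$ in the types $\mathsf{G}_2,\mathsf{F}_4,\mathsf{E}_6,\mathsf{E}_7,\mathsf{E}_8$.

Let $\theta$ be the highest root, and let $(e_\theta,\theta^\vee,e_{-\theta})$ be an $\mathfrak{sl}_2$-triple. We normalize $\kappa$ by $\kappa(e_\theta,e_{-\theta})=1$. The coroot $\theta^\vee$ defines a grading $\fg=\fg_{-2}\oplus\cdots\oplus\fg_2$. At the point $[e_\theta]$, the nilradical is the Heisenberg algebra $\fg_1\oplus\fg_2$, whose center is $\fg_2=\CC e_\theta$. The contact distribution $D$ fits into an exact sequence $0\to D\to T_X\to\OO_X(1)\to0$. For $f\in M_d$, we write $x(t)\in\fg$ for a generator of the line $f(t)$.

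\begin{prop}
\label{prop:adjointT}
For an adjoint variety and general $f$, the bundle $T_f$ is as described in Table~\ref{table}.
\end{prop}

\begin{proof}
We apply Fact~\ref{fact:lift} with $\lambda=q\theta^\vee$ or $\lambda=q\theta^\vee+\beta^\vee$. The root $\beta$ is long, and the roots of $\fg_1$ come in pairs with sum $\theta$. This gives
$$
f^*D\cong\begin{cases}
\OO(q)^{2m}&\text{if }d=2q\,,\\
\OO(q-1)\oplus\OO(q)^{m-1}\oplus\OO(q+1)^{m-1}\oplus\OO(q+2)&\text{if }d=2q+1\,.
\end{cases}
$$
Consider the sequence $0\to\OO(k-d)\to\Omega_f(k)\to f^*D^*(k)\to0$. We claim that
\begin{equation}
\label{eq:adjoint}
h(k)=\max\{0,\ h^0(f^*D^*(k))+k+1-d\}\,.
\end{equation}
The inequality $\geq$ is clear. For equality, it suffices to show that $H^1(\OO(k-d))\to H^1(\Omega_f(k))$ is zero whenever $h(k)>0$ and $k<d-1$. By Serre duality, this means that every $z\in H^0(T_f(-k-2))$ satisfies $\langle x(t),z(t)\rangle=0$.

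Let $0\neq\phi\in A_k(f)$. Since $H^0(\OO(k-d))=0$, we have $\phi(t_0)\notin\CC x(t_0)$ for general $t_0$. As $\fu_{f(t_0)}$ is a Heisenberg algebra, it contains an element $a$ with $[a,\phi(t_0)]=x(t_0)$. By Lemma~\ref{lem:bracket}, we have $x(t_0)=\psi(t_0)$ for some $\psi\in A_{k+1}(f)$. But $\langle\psi,z\rangle\in H^0(\OO(-1))=0$. This proves \eqref{eq:adjoint}.

By \eqref{eq:adjoint}, we have $h(k)=0$ for $k<q$, and $h(k)=\max\{0,\chi(k)\}$ whenever $H^1(f^*D^*(k))=0$. The only other case is $d=2q+1$ and $k=q$. There we find $h(q)=\max\{0,m+1-q\}$ and $\chi(q)=m-q$. These values determine the stated splitting type.
\end{proof}

\begin{prop}
\label{prop:adjoint}
On an adjoint variety, every positive degree $d\neq4$ has maximal rank. For $d=4$, we have $k_0=2$.
\end{prop}

\begin{proof}
If $d\leq3$, then $h(1)>0$ and so $k_0\leq1$. If $d=4$, then $h(1)=0$ and $h(2)=2m-1\geq2$, so that $k_0=2$. Suppose that $d\geq5$ does not have maximal rank. Let $(f,\phi)$ be as in Theorem~\ref{thm:secant}, and let $V\subseteq\fg$ be the span of the values of $\phi$.

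Since $x(t)$ commutes with $\phi(t)$, Theorem~\ref{thm:secant} gives $\kappa(\phi(u),x(t))=0$ for all $u$ and $t$. Let $u$ and $t$ be general. As $f$ passes through two general points, we may conjugate so that $x(u)\in\fg_2$ and $x(t)\in\fg_{-2}$. The orthogonality just noted shows that $\phi(u)\in\fg_1$ and $\phi(t)\in\fg_{-1}$. The relation $\phi(u)\in[\fg,\phi(t)]$ now reads $\phi(u)\in\CC[x(u),\phi(t)]$. Letting $t$ vary, we obtain $[x(u),V]=\CC\phi(u)$ for general $u$.

Thus $V$ is a module over the copy of $\mathfrak{sl}_2$ generated by $x(u)$ and $x(t)$, and $x(u)$ acts with rank one. So $V$ is the sum of the standard module and a trivial module. By continuity, any two vectors $y,y'$ in the affine cone over $f(\PP^1)$ satisfy
\begin{equation}
\label{eq:index}
[y,V]\subseteq V\qquad\text{and}\qquad\mathrm{tr}_V(\mathrm{ad}\,y\circ\mathrm{ad}\,y')=\kappa(y,y')\,.
\end{equation}
Every genus zero stable map of degree $d$ is a limit of general maps $f$. Passing to a limit of the spaces $V$ in a Grassmannian, we see that for every such stable map there is a subspace $V$ satisfying \eqref{eq:index} on the cone over its image.

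The standard inclusions $\mathsf{G}_2\subseteq\mathfrak{so}_7\subseteq\mathfrak{so}_N$ and $\mathfrak{so}_7\subseteq\mathsf{F}_4\subseteq\mathsf{E}_6\subseteq\mathsf{E}_7\subseteq\mathsf{E}_8$ preserve long root elements. So $\fg$ contains a subalgebra $\mathfrak{h}$ of type $\mathsf{G}_2$ whose adjoint variety lies in $X$, and we may assume that $e_{\pm\theta}$ are its highest and lowest root vectors. Let $\alpha$ be a long root of $\mathfrak{h}$ with $(\alpha,\theta^\vee)=1$. Take the conic formed by the nilpotent elements of $\langle e_\theta,\theta^\vee,e_{-\theta}\rangle$, and attach the two lines $\PP\langle e_\theta,e_\alpha\rangle$ and $\PP\langle e_{-\theta},e_{-\alpha}\rangle$. The points of this curve of degree four generate the maximal subalgebra $\mathfrak{sl}_3\subseteq\mathfrak{h}$. Now attach $d-4\geq1$ further lines of the adjoint variety of $\mathfrak{h}$ which pass through $[e_\theta]$ and do not lie in $\PP(\mathfrak{sl}_3)$. This gives a genus zero stable map of degree $d$ whose image generates $\mathfrak{h}$.

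By \eqref{eq:index}, the corresponding space $V$ is an $\mathfrak{h}$-module on which $e_\theta e_{-\theta}$ has trace one. In other words, its Dynkin index is one. This is impossible, since every representation of $\mathsf{G}_2$ has even Dynkin index.
\end{proof}

\section{Interpolation: proof of the main theorems}
\label{sec:main}

In this last section we assemble the results. The first two theorems rest only on Sections~\ref{sec:loci}--\ref{sec:variation}. Throughout, $\dim X\geq2$ and $d$ is a positive degree.

\begin{thm}
\label{thm:main}
We have $\nu_X(d)-1\leq n_X(d)\leq\nu_X(d)$.
\end{thm}

\begin{proof}
The upper bound is \eqref{eq:count}. Put $n=n_X(d)+1$ and $k=n-2$. Among the parabolic subgroups $Q$ with $P\subseteq Q\subsetneq G$ and $n_{G/Q}(d_Q)<n$, choose a maximal one. Let $Y=G/Q$. Then $\dim Y\geq2$. Since $n_Y(d_Q)\geq n_X(d)$, we have $n_Y(d_Q)=k+1$. By Proposition~\ref{prop:conormal}(\ref{item:n}), the number $k_0$ attached to $(Y,d_Q)$ is equal to $k$.

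Let $g\in M_{d_Q}(Y)$ be general. Suppose that $T_g$ has a summand of degree at least $k+3$. By Theorem~\ref{thm:descent} applied to $Y$, the proper subvariety $Z^Y_{d,n}\subsetneq Y^n$ is the preimage of the corresponding locus in $(G/Q')^n$ for some $Q'\supsetneq Q$. Then $Q'\neq G$ and $n_{G/Q'}(d_{Q'})<n$, contrary to the choice of $Q$. Hence all summands of $T_g$ have degree at most $k+2$, that is, $H^1(\Omega_g(k+1))=0$.

Theorem~\ref{thm:next} applied to $Y$ now gives
$$
(k+2)\dim Y-(c_1(Y),d_Q)=h^0(\Omega_g(k+1))\geq k+2\,.
$$
In other words, $n(\dim Y-1)\geq(c_1(Y),d_Q)$. So the integer $n+1$ violates \eqref{eq:count}, and $\nu_X(d)\leq n=n_X(d)+1$.
\end{proof}

\begin{thm}
\label{thm:balanced}
Let $X$ have Picard number one, and let $f\in M_d$ be general. Then $f$ is unramified, and $T_f$ and $N_f$ are $2$-balanced.
\end{thm}

\begin{proof}
Let $k$ be the smallest degree of a summand of $T_f$. Then $h(k)>0$, so $Z_d(p)\neq X^{k+2}$. The only quotient of $X$ other than $X$ is a point. Therefore Theorem~\ref{thm:descent} excludes summands of degree at least $k+3$, and $T_f$ is $2$-balanced.

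Since $h(k_0)>0$, all summands of $T_f$ have degree at most $k_0+2$. Let $r$ be the degree of the divisor of zeros of $df$. Every element in the image of $\delta_{k_0+1}$ vanishes on this divisor. If $k_0\geq1$, then Theorem~\ref{thm:next} forces $r=0$. If $k_0=0$, then the inclusion $\OO(2+r)\subseteq T_f$ forces $r=0$. So we have an exact sequence
$$
0\to N_f^*(k_0+1)\to\Omega_f(k_0+1)\to\OO(k_0-1)\to0\,.
$$
The middle term has no $H^1$, and $\delta_{k_0+1}$ is surjective. Hence $H^1(N_f^*(k_0+1))=0$. Thus all summands of $N_f$ have degree between $k_0$ and $k_0+2$.
\end{proof}

\begin{lem}
\label{lem:criterion}
Let $X$ have Picard number one, let $d$ have maximal rank, and let $f\in M_d$ be general. Write $T_f$ as in \eqref{eq:type}.
\begin{enumerate}
\item\label{item:normal} The number $k_0$ is the smallest $k\geq0$ with $h(k)\geq\max\{k,1\}$. The multiplicity of $\OO(k_0)$ in $N_f$ is $h(k_0)-\max\{k_0-1,0\}$. This determines the splitting type of $N_f$.
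\item\label{item:defect} We have $n_X(d)=\nu_X(d)-1$ if and only if
\begin{equation}
\label{eq:defect}
\max\{s,1\}\leq m_0<s+m_2\,.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Ad Item~(\ref{item:normal}). The target of $\delta_k$ has dimension $\max\{k-1,0\}$. This map is injective for $k<k_0$, and it is surjective with non-zero kernel for $k=k_0$. This gives the first two assertions. By Theorem~\ref{thm:balanced}, only $\OO(k_0+1)$ and $\OO(k_0+2)$ can occur in $N_f$ besides $\OO(k_0)$. Their multiplicities are fixed by the rank $\dim X-1$ and the degree $(c_1(X),d)-2$.

Ad Item~(\ref{item:defect}). We have $n_X(d)<\nu_X(d)$ if and only if $n=k_0+2$ satisfies \eqref{eq:count}, which is equivalent to $\chi(k_0)<k_0$. Suppose that this holds. As $h(k_0)\geq\max\{k_0,1\}$, both cohomology groups of $\Omega_f(k_0)$ are non-zero. This forces $k_0=s$. Since $h(s)=m_0$ and $\chi(s)=m_0-m_2$, we obtain \eqref{eq:defect}. Conversely, \eqref{eq:defect} implies $k_0=s$ by Item~(\ref{item:normal}), and it implies $\chi(s)<s$.
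\end{proof}

\begin{cor}
\label{cor:large}
Let $X$ have Picard number one. If $\nu_X(d)>\dim G$, then $n_X(d)=\nu_X(d)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, we have $n_X(d)\geq\dim G$. So $d$ has maximal rank by Corollary~\ref{cor:rank}. If \eqref{eq:defect} held, we would have $\dim G-1\leq k_0=s\leq m_0\leq\dim X$, which is absurd.
\end{proof}

\begin{thm}
\label{thm:exact}
Let $X$ be a cominuscule variety or an adjoint variety of Picard number one. If $X=\mathrm{Gr}(a,a+b)$ with $a\leq b$ and $d<b$, then $n_X(d)=\lfloor d/a\rfloor+1$. In all other cases we have $n_X(d)=\nu_X(d)$, except for the following ones, in which $n_X(d)=\nu_X(d)-1$. (The numbers $q,q',r,r'$ are as in Table~\ref{table}.)
\begin{enumerate}
\item $X=\mathrm{Gr}(a,a+b)$ with $d\geq b$, and $q+q'\leq(a-r)(b-r')<q+q'+rr'$.
\item $X=\mathrm{LG}(\ell,2\ell)$ and $2q\leq\binom{\ell-r+1}{2}<2q+\binom{r+1}{2}$.
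\item $X=\mathrm{OG}(\ell,2\ell)$ and $\max\{2q,1\}\leq\binom{\ell-r}{2}<2q+\binom{r}{2}$.
\item $X$ is the Cayley plane and $d=3$.
\item $X$ is the Freudenthal variety and $d\in\{2,16\}$.
\item $X=\mathrm{OG}(2,2\ell+1)$ with $\ell\geq3$, and $d=2\ell-1$.
\item $X$ is the adjoint variety of type $\mathsf{F}_4$ and $d=9$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $X=\mathrm{Gr}(a,a+b)$ and $d<b$. Table~\ref{table} gives $k_0\geq\lfloor d/a\rfloor$. On the other hand, the $a$-planes on a curve of degree $d$ span a space of dimension at most $h^0(f^*\mathcal{S}^*)=a+d<a+b$. So a curve through $n$ general points satisfies $na\leq a+d$. This proves the first assertion.

Let $X$ be adjoint and $d=4$. Then $k_0=2$ by Proposition~\ref{prop:adjoint}, and $\chi(2)=2m-1\geq2$. So $n=4$ violates \eqref{eq:count}, and $n_X(4)=\nu_X(4)=3$.

In all remaining cases, $d$ has maximal rank by Propositions~\ref{prop:cominuscule} and~\ref{prop:adjoint}. By Lemma~\ref{lem:criterion}, we have to solve \eqref{eq:defect}. If $T_f$ is balanced, we may take $m_2=0$, and there is no solution. The first three rows of Table~\ref{table} give Items (1)--(3). For quadrics, \eqref{eq:defect} reads $2q=1$, which is impossible. For the Cayley plane, it reads $3q=5$ if $d=4q+1$, and $q=0$ if $d=4q+3$. For the Freudenthal variety, it reads $q=5$ if $d=3q+1$, and $q=0$ if $d=3q+2$. For adjoint varieties, it reads $2q=m+1$, so that $m$ is odd and $d=m+2$. The number $m$ is odd precisely in type $\mathsf{B}_\ell$, where $m=2\ell-3$, and in type $\mathsf{F}_4$, where $m=7$.
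\end{proof}

\begin{ex}
The quotients in \eqref{eq:count} cannot be omitted. Let $X=\mathrm{SL}_3/B$ and $d=(1,e)$ with $e\geq1$. The inequality for $Q=B$ allows $e+1$ points. But the curve projects to a line in $\PP^2$, so it passes through at most two general points.
\end{ex}

\begin{ex}
Let $X$ be the Freudenthal variety and let $d=16$. For $n=12$, both sides of \eqref{eq:count} are equal to $286$. One therefore expects finitely many curves through twelve general points, but there are none. Lemma~\ref{lem:criterion}(\ref{item:normal}) gives
$$
N_f\cong\OO(10)\oplus\OO(11)^{24}\oplus\OO(12)
$$
for general $f$. In particular, $2$-balanced cannot be replaced by balanced in Theorem~\ref{thm:balanced}.
\end{ex}

\begin{ex}
Let $X=\mathrm{OG}(2,2\ell+1)$ with $\ell\geq3$, and let $d=2\ell-1$. Then $\dim X-1=4\ell-6$ and $(c_1(X),d)-2=\ell(4\ell-6)$. Thus $\nu_X(d)=\ell+1$, whereas $n_X(d)=\ell$. So the lower bound in Theorem~\ref{thm:main} is attained with arbitrarily many points.
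\end{ex}

\end{document}
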